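\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\gs}{\mathfrak g}
\newcommand{\loopg}{\widehat{\mathfrak g}}
\newcommand{\RG}{R_{\G}}
\newcommand{\RGG}{\overline{R}_{\G}}
\newcommand{\FG}{\mathcal F_{\G}}
\newcommand{\FGG}{\overline{\mathcal F}_{\G}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Class functions and the McKay correspondence]
{Multiplicative class functions, vertex operators and the McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

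\maketitle

\section{Introduction}

Frenkel and Kac \cite{FK} and Segal \cite{S} built the basic
representation of a simply laced affine Lie algebra $\loopg$ by
exponentiating a Heisenberg algebra into vertex operators. Their method
was carried over to affinized Kac--Moody algebras in \cite{F} and to
toroidal Lie algebras in \cite{MRY}.

By McKay's observation \cite{Mc}, the root lattice of $\loopg$ is the
character lattice of a finite subgroup $\G$ of $SU_2$. Wang \cite{W}
proposed that the whole representation should come from the characters
of the wreath products $\G_n=\G^n\rtimes S_n$, and Frenkel, Jing and
Wang \cite{FJW} proved this. For any finite group $\G$ and any self-dual
virtual character $\xi$, they showed that certain series of induction
and restriction maps are vertex operators. For $\G\subset SU_2$ they
obtained an action of the toroidal algebra and, on a subquotient, the
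basic representation of $\loopg$ with a basis of irreducible characters.

Their proof passes through a second model. An abstract Heisenberg algebra
and its Fock space are set up in two bases, and a characteristic map to
the Fock space is shown to be an isometric isomorphism of Hopf algebras.
The Heisenberg action on characters is taken from \cite{W}, where it
rests on Mackey's theorem. The induction and restriction series are then
identified with exponentials, these are reordered by the
Baker--Campbell--Hausdorff formula, and the Lie-theoretic conclusions
are drawn from \cite{FK, F, MRY}. In later categorical work, Cautis and
Licata \cite{CL1, CL2} take the halves of vertex operators as generators.
Closest to our approach is that of Krug \cite{K}, who obtains their
exchange relation directly, for symmetric quotient stacks, by a
Mackey-type decomposition.

Our aim is a short proof of the theorem of \cite{FJW} which stays with
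class functions throughout. Consider the function $\Phi(t)$ on the groups
$\G_n$ which attaches a variable to each kind of cycle and multiplies
over the cycles. Its coefficients are the indicator functions of all
the conjugacy classes, so operator identities can be tested on it alone.
Induction with $\Phi(s)$ translates $t$ by $s$, and restriction against
$\Phi(s)$ multiplies $\Phi(t)$ by a scalar (Lemma~\ref{lem_key}). The
exchange relation between the two is then immediate. One substitution in
it gives the product of vertex operators, and its linear terms are the
Heisenberg relations. This lemma replaces the second model, the
characteristic map, the isometry theorem, the orders of centralizers,
Mackey's theorem and the reordering of exponentials. It also makes no
distinction between characters and virtual characters.

We prove the Lie-theoretic part as well, and do not quote the theorem of
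Frenkel and Kac. A degree count gives the Serre relations, a dimension
count identifies the zero modes with $\gs$, and irreducibility comes from
pairing a vector down to degree zero. Beyond elementary character theory
we assume only the description of the conjugacy classes of $\G_n$,
McKay's observation, textbook facts on finite-dimensional simple Lie
algebras and, in the last section, Cauchy's determinant.

The ingredients are classical, and our contribution is the route through
them. The series $\Phi(t)$ plays the part of the exponential vectors of
Bargmann \cite{B}. The scalar in Lemma~\ref{lem_key} is the cycle index
series of the symmetric groups; for related computations in wreath
products see \cite[Ch.~I, App.~B]{M} and \cite[Sect.~3]{E}. The
commutator of two vertex operators is computed by the method of
\cite{FK}. Factoring the normally ordered product out of a Serre relation
is the device used, in the harder quantum case, in \cite{J2}. The
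treatment of irreducible characters is Frobenius' argument, read in terms
of vertex operators as in \cite{J1, FJW}.

Sect.~\ref{sect_wreath} fixes the notation, and Sect.~\ref{sect_mult}
contains the lemma. In Sect.~\ref{sect_vertex} we deduce the product
formula for arbitrary $\G$ and $\xi$. The toroidal and basic
representations are obtained in Sect.~\ref{sect_ade}
(Theorems~\ref{th_tor} and~\ref{th_basic}). In Sect.~\ref{sect_char} the
same lemma yields the character tables of $\G_n$ and the distinguished
basis.

\section{Wreath products and weighted bilinear forms}\label{sect_wreath}

\subsection{Conjugacy classes of $\G_n$}
For a finite group $G$, let $R(G)$ be the space of class functions, with
pointwise product $*$ and standard form
$\langle f,g\rangle=|G|^{-1}\sum_x f(x)g(x^{-1})$. Fix a finite group
$\G$ with irreducible characters $\g_0=1,\g_1,\dots,\g_r$, and put
$Q=\bigoplus_i\Z\g_i$.

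Let $x=(g,\tau)\in\G_n=\G^n\rtimes S_n$. To a cycle $(i_1\cdots i_k)$ of
$\tau$ we attach the pair $(k,c)$, where $c$ is the conjugacy class of
the cycle product $g_{i_k}\cdots g_{i_1}$. The multiset of these pairs is
the {\em type} of $x$, and $\prod_{(k,c)\in x}$ denotes a product over
it. Two elements are conjugate exactly when their types agree
\cite[Ch.~I, App.~B]{M}. Inverting $x$ replaces each $(k,c)$ by
$(k,c^{-1})$.

\subsection{The characters $\eta_n(\g)$ and $\varepsilon_n(\g)$}
For $\g\in R(\G)$ put
\[
 \eta_n(\g)(x)=\prod_{(k,c)\in x}\g(c),\qquad
 \varepsilon_n(\g)=\operatorname{sgn}*\,\eta_n(\g)=(-1)^n\eta_n(-\g).
\]
If $\g$ is the character of $V$, then $\eta_n(\g)$ is the character of
$V^{\otimes n}$. Indeed the trace factors over the cycles, and the map
$v_1\otimes\cdots\otimes v_k\mapsto
g_1v_k\otimes g_2v_1\otimes\cdots\otimes g_kv_{k-1}$
has trace $\g(g_k\cdots g_1)$.

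\subsection{Induction and restriction}
Fix $\xi\in Q$ with $\xi(c)=\xi(c^{-1})$. The {\em weighted form} on
$\RG=\bigoplus_{n\ge0}R(\G_n)$ is the symmetric form for which the
summands are orthogonal and
\[
 \langle f,g\rangle_\xi=\langle\eta_n(\xi)*f,g\rangle,
 \qquad f,g\in R(\G_n).
\]
On $R(\G)$ we abbreviate it to $(\ ,\ )$, and we set
$a_{ij}=(\g_i,\g_j)\in\Z$.

The product $fg=\operatorname{Ind}(f\otimes g)$ makes $\RG$ a commutative
graded algebra. For $f\in R(\G_n)$, the operator $f^\perp$ restricts a
class function from $\G_{n+m}$ to $\G_n\times\G_m$ and applies
$\langle f,\cdot\rangle_\xi$ to the first factor; it is zero in degrees
below $n$. As $\eta_{n+m}(\xi)$ restricts to
$\eta_n(\xi)\otimes\eta_m(\xi)$, Frobenius reciprocity gives
\begin{equation}\label{eq_adj}
 \langle fg,h\rangle_\xi=\langle g,f^\perp h\rangle_\xi .
\end{equation}
So the radical of the weighted form is a graded ideal stable under every
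$f^\perp$. We write $\RGG$ for the quotient of $\RG$ by it.

\section{Multiplicative class functions}\label{sect_mult}

\subsection{The series $\Phi(t)$}
Let $t=(t_1,t_2,\dots)$ be a sequence of class functions on $\G$ whose
values $t_k(c)$ are indeterminates. Define
\[
 \Phi(t)=\sum_{n\ge0}\Phi_n(t),\qquad
 \Phi_n(t)(x)=\prod_{(k,c)\in x}t_k(c)\quad(x\in\G_n).
\]
The coefficients of this power series are the indicator functions of the
conjugacy classes. Hence {\em a linear operator on $\RG$ is determined
by its value on $\Phi(t)$}. If $t_k(c)$ is given weight $k$, all the
identities of this section are polynomial in each weight, which
justifies the substitutions made later.

Let $\Phi^+(s)$ be multiplication by $\Phi(s)$, let
$\Phi^-(s)=\Phi(s)^\perp$, and put
\[
 (s|t)=\sum_{k\ge1}\frac{(s_k,t_k)}k .
\]

\begin{lemma}\label{lem_key}
We have
\[
 \Phi^+(s)\,\Phi(t)=\Phi(s+t),\qquad
 \Phi^-(s)\,\Phi(t)=e^{(s|t)}\,\Phi(t).
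\]
\end{lemma}

\begin{proof}
The cosets of $\G_m\times\G_{n-m}$ in $\G_n$ are the $m$-element subsets
of $\{1,\dots,n\}$, and those fixed by $x$ are the unions of cycles. By
the formula for an induced character, the value of $\Phi(s)\Phi(t)$ at
$x$ is a sum over all ways of giving each cycle either to $s$ or to $t$.
This sum is $\prod_{(k,c)\in x}(s_k(c)+t_k(c))$.

Since $\Phi_{n+m}(t)$ restricts to $\Phi_n(t)\otimes\Phi_m(t)$, we have
$\Phi^-(s)\Phi(t)=(\sum_nb_n)\Phi(t)$, where
$b_n=\langle\Phi_n(s),\Phi_n(t)\rangle_\xi$ is the average of
\[
 \prod_{(k,c)\in x}\xi(c)s_k(c)t_k(c^{-1})
\]
over $x=(g,\tau)\in\G_n$. For fixed $\tau$ the cycle products are
independent and uniformly distributed in $\G$, so averaging over $g$
leaves a factor $(s_k,t_k)$ for each $k$-cycle. For random $\tau$ the
cycle through $1$ has each length $k\le n$ with probability $1/n$, and
the other letters are permuted uniformly. Thus $b_0=1$ and
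$nb_n=\sum_{k=1}^n(s_k,t_k)b_{n-k}$. This is the recursion for the
coefficients of $\exp\bigl(\sum_k(s_k,t_k)q^k/k\bigr)$.
\end{proof}

\begin{corollary}\label{cor_weyl}
We have $\Phi^\pm(s)\Phi^\pm(t)=\Phi^\pm(s+t)$ and
\begin{equation}\label{eq_weyl}
 \Phi^-(s)\Phi^+(t)=e^{(s|t)}\,\Phi^+(t)\Phi^-(s).
\end{equation}
\end{corollary}

\begin{proof}
Apply both sides to $\Phi(u)$. In the three cases both give
$\Phi(s+t+u)$, $e^{(s+t|u)}\Phi(u)$ and $e^{(s|t+u)}\Phi(t+u)$
respectively.
\end{proof}

\subsection{The Heisenberg operators}
For $n>0$, let $\sigma_n(\g)\in R(\G_n)$ take the value $n\g(c)$ on
elements with a single cycle $(n,c)$ and vanish elsewhere. Let
$a_{-n}(\g)$ be multiplication by $\sigma_n(\g)$, and let
$a_n(\g)=\sigma_n(\g)^\perp$. The part of $\Phi(t)$ linear in $t$ is
$\sum_k\sigma_k(t_k)/k$. Since $q\mapsto\Phi^\pm(qt)$ is a one-parameter
group,
\begin{equation}\label{eq_exp}
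 \Phi^\pm(t)=\exp\Bigl(\sum_{k\ge1}\frac1k\,a_{\mp k}(t_k)\Bigr).
\end{equation}
The terms of Corollary~\ref{cor_weyl} that are linear in one of the two
sequences read
\begin{equation}\label{eq_lin}
 [a_{\mp n}(\g),\Phi^\pm(t)]=0,\qquad
 [a_{\pm n}(\g),\Phi^\pm(t)]=\pm(\g,t_n)\,\Phi^\pm(t)\qquad(n>0).
\end{equation}

\begin{remark}
For constant sequences Lemma~\ref{lem_key} gives
\[
 \eta_n(\beta-\g)=\sum_{m=0}^n(-1)^m\eta_{n-m}(\beta)\,\varepsilon_m(\g).
\]
This is how $\eta_n$ is extended to virtual characters in \cite{FJW}, so
our forms and operators are the ones considered there. By
(\ref{eq_exp}) the monomials in the $\sigma_k(\g_i)$ span $\RG$, and in
each degree they are as numerous as the types. So $\RG$ is the polynomial
algebra on the $\sigma_k(\g_i)$. This recovers the characteristic map,
which we shall not need.
\end{remark}

\section{Vertex operators and their products}\label{sect_vertex}

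\subsection{The operators $X(\g,z)$}
Let $\ep:Q\times Q\to\C^\times$ be any normalized $2$-cocycle such that
\[
 \ep(\alpha,\beta)
 =(-1)^{(\alpha,\beta)+(\alpha,\alpha)(\beta,\beta)}\ep(\beta,\alpha).
\]
An example is the bimultiplicative function with
\begin{equation}\label{eq_cocycle}
 \ep(\g_i,\g_j)=1\quad(i\le j),\qquad
 \ep(\g_i,\g_j)=(-1)^{a_{ij}+a_{ii}a_{jj}}\quad(i>j).
\end{equation}
Put $\FG=\RG\otimes\C[Q]$. Operators $e^\alpha$ and $a_0(\alpha)$ act on
the second factor by
$e^\alpha\cdot e^\beta=\ep(\alpha,\beta)e^{\alpha+\beta}$ and
$a_0(\alpha)e^\beta=(\alpha,\beta)e^\beta$. For $\g\in Q$, the
group-theoretic vertex operator of \cite{FJW} is
\[
 X(\g,z)=\Bigl(\sum_{n\ge0}\eta_n(\g)z^n\Bigr)
 \Bigl(\sum_{n\ge0}\varepsilon_n(\g)^\perp(-z)^{-n}\Bigr)
 e^\g z^{a_0(\g)} ,
\]
and $X_n(\g)$ is its coefficient of $z^{-n-(\g,\g)/2}$. Writing $\g[z]$
for the sequence $(z\g,z^2\g,z^3\g,\dots)$, we can restate the definition
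as
\begin{equation}\label{eq_vo}
 X(\g,z)=\Phi^+(\g[z])\,\Phi^-(-\g[z^{-1}])\,e^\g z^{a_0(\g)}.
\end{equation}

\subsection{The product formula}
For $\alpha_1,\dots,\alpha_l\in Q$ set
\[
 N=\Phi^+\Bigl(\sum_i\alpha_i[z_i]\Bigr)\,
   \Phi^-\Bigl(-\sum_i\alpha_i[z_i^{-1}]\Bigr)
   \prod_iz_i^{a_0(\alpha_i)} .
\]
This is symmetric in the pairs $(\alpha_i,z_i)$. Its matrix entries
between the spaces $R(\G_n)\otimes e^\beta$ are Laurent polynomials, and
formulas involving $N$ are read entry by entry. A power of a binomial is
always expanded in nonnegative powers of its second term.

\begin{theorem}\label{th_ope}
For any $\G$ and $\xi$, all lattice elements and all $m,n\in\Z$,
\begin{gather}
 X(\g,z)=\exp\Bigl(\sum_{k\ge1}\frac{a_{-k}(\g)}kz^k\Bigr)
 \exp\Bigl(-\sum_{k\ge1}\frac{a_k(\g)}kz^{-k}\Bigr)e^\g z^{a_0(\g)},
 \notag\\
 [a_m(\alpha),a_n(\beta)]=m\delta_{m,-n}(\alpha,\beta),\label{eq_aa}\\
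 [a_m(\alpha),X(\beta,z)]=(\alpha,\beta)z^mX(\beta,z),\label{eq_aX}\\
 X(\alpha_1,z_1)\cdots X(\alpha_l,z_l)
 =\prod_{i<j}(z_i-z_j)^{(\alpha_i,\alpha_j)}\,
  e^{\alpha_1}\cdots e^{\alpha_l}N.\label{eq_ope}
\end{gather}
\end{theorem}

\begin{proof}
The first formula is (\ref{eq_vo}) combined with (\ref{eq_exp}). For
nonzero indices, (\ref{eq_aa}) is the part of (\ref{eq_lin}) linear in
$t$, and (\ref{eq_aX}) is (\ref{eq_lin}) applied to (\ref{eq_vo}). For
$a_0$ both are clear. Finally (\ref{eq_weyl}) gives
\[
 \Phi^-(-\alpha[z^{-1}])\,\Phi^+(\beta[w])
 =(1-w/z)^{(\alpha,\beta)}\,\Phi^+(\beta[w])\,\Phi^-(-\alpha[z^{-1}]),
\]
while $z^{a_0(\alpha)}e^\beta=z^{(\alpha,\beta)}e^\beta z^{a_0(\alpha)}$.
Using these once for each pair $i<j$ gives (\ref{eq_ope}).
\end{proof}

\section{The McKay correspondence for vertex representations}
\label{sect_ade}

\subsection{Commutators of vertex operators}
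In this subsection $\G$ and $\xi$ are still arbitrary.

\begin{proposition}\label{prop_comm}
Let $\alpha,\beta\in Q$ satisfy $(\alpha,\alpha)=(\beta,\beta)=2$, and
put $p=-(\alpha,\beta)$. Then
\[
 [X_m(\alpha),X_n(\beta)]=
 \begin{cases}
 0&\text{if }p\le0,\\
 \ep(\alpha,\beta)X_{m+n}(\alpha+\beta)&\text{if }p=1,\\
 \ep(\alpha,-\alpha)\bigl(a_{m+n}(\alpha)+m\delta_{m,-n}\bigr)
   &\text{if }\beta=-\alpha .
 \end{cases}
\]
Moreover $(\ad X_m(\alpha))^{p+1}X_n(\beta)=0$ whenever $p\ge0$.
\end{proposition}

\begin{proof}
Put $D_p(z,w)=(z-w)^{-p}-(-w+z)^{-p}$. Then $D_p=0$ for $p\le0$,
$(z-w)D_p=D_{p-1}$, and
\[
 D_1=\sum_{m\in\Z}z^{-m-1}w^m,\qquad D_2=\sum_{m\in\Z}mz^{-m-1}w^{m-1}.
\]
Since $e^\beta e^\alpha=(-1)^pe^\alpha e^\beta$, formula (\ref{eq_ope})
gives
\[
 [X(\alpha,z),X(\beta,w)]
 =\ep(\alpha,\beta)\,D_p(z,w)\,e^{\alpha+\beta}N .
\]
This vanishes for $p\le0$, and otherwise depends only on $N$ modulo
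$(z-w)^p$. For $p=1$ we may put $z=w$ in $e^{\alpha+\beta}N$, which gives
$X(\alpha+\beta,w)$. For $\beta=-\alpha$ we have $p=2$. The arguments of
$\Phi^\pm$ in $N$ are now divisible by $z-w$, so only their constant and
linear terms matter, and
\[
 N\equiv1+(z-w)\sum_{k\in\Z}a_k(\alpha)w^{-k-1}\pmod{(z-w)^2},
\]
the term $k=0$ coming from $(z/w)^{a_0(\alpha)}$. Hence
$D_2N=D_2+D_1\sum_ka_k(\alpha)w^{-k-1}$. In each case the coefficient of
$z^{-m-1}w^{-n-1}$ is the stated commutator.

Now let $l=p+1$. Expand the iterated bracket below according to the side
of $X(\beta,w)$ on which each $X(\alpha,z_i)$ stands. By (\ref{eq_ope}),
\begin{multline*}
 \ad X(\alpha,z_1)\cdots\ad X(\alpha,z_l)\,X(\beta,w)\\
 =\prod_{i<j}(z_i-z_j)^2\prod_{i=1}^lD_p(z_i,w)\;(e^\alpha)^le^\beta N .
\end{multline*}
The first product is a homogeneous polynomial of degree $lp$ in the $l$
differences $z_i-w$. Each of its monomials is therefore divisible by some
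$(z_i-w)^p$, which annihilates $D_p(z_i,w)$.
\end{proof}

\subsection{The toroidal Lie algebra}
For the rest of this section $\G$ is a nontrivial finite subgroup of
$SU_2$ and $\xi=2\g_0-\pi$, where $\pi$ is the character of $\C^2$.
McKay's observation \cite{Mc} is that $(a_{ij})_{0\le i,j\le r}$ is the
extended Cartan matrix of a simple Lie algebra $\gs$ of type ADE, with
$0$ as the extra node.

The toroidal Lie algebra of $\gs$, in the presentation of \cite{MRY} used
in \cite{FJW}, has a central generator $C$ and generators $h_i(n)$,
$x_n(\pm\alpha_i)$ $(0\le i\le r,\ n\in\Z)$, subject to
\begin{align*}
 [h_i(m),h_j(n)]&=ma_{ij}\delta_{m,-n}C,\\
 [h_i(m),x_n(\pm\alpha_j)]&=\pm a_{ij}x_{m+n}(\pm\alpha_j),\\
 [x_m(\alpha_i),x_n(-\alpha_j)]
  &=\delta_{ij}\ep(\g_i,-\g_i)\bigl(h_i(m+n)+m\delta_{m,-n}C\bigr),\\
 [x_m(\pm\alpha_i),x_n(\pm\alpha_i)]&=0,\\
 (\ad x_0(\pm\alpha_i))^{1-a_{ij}}x_n(\pm\alpha_j)&=0\qquad(i\ne j).
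\end{align*}

\begin{theorem}\label{th_tor}
The toroidal Lie algebra acts on $\FG$ by
\[
 x_n(\pm\alpha_i)\mapsto X_n(\pm\g_i),\qquad
 h_i(n)\mapsto a_n(\g_i),\qquad C\mapsto1 .
\]
\end{theorem}

\begin{proof}
The first two relations are (\ref{eq_aa}) and (\ref{eq_aX}). The other
three are cases of Proposition~\ref{prop_comm}, because $a_{ii}=2$ and
$a_{ij}\le0$ for $i\ne j$.
\end{proof}

\subsection{The basic representation}
The lattice $\overline Q=\bigoplus_{i\ge1}\Z\g_i$ is the root lattice of
$\gs$, and its vectors of square length $2$ form the root system
$\overline\Delta$. Let $\kappa$ be the invariant form on $\gs$ which
gives roots square length $2$. The affine algebra $\loopg$ is the direct
sum of a central line $\C C$ and copies $\{u(n):u\in\gs\}$ of $\gs$,
$n\in\Z$, with
\begin{equation}\label{eq_aff}
 [u(m),v(n)]=[u,v](m+n)+m\delta_{m,-n}\kappa(u,v)C .
\end{equation}
Its basic representation is the irreducible module with $C=1$ which has a
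nonzero vector annihilated by all $u(n)$, $n\ge0$. Put
$\FGG=\RGG\otimes\C[\overline Q]$.

\begin{theorem}\label{th_basic}
The operators $X_n(\alpha)$ and $a_n(\g_i)$, for
$\alpha\in\overline\Delta$, $1\le i\le r$ and $n\in\Z$, make $\FGG$ the
basic representation of $\loopg$. Those with $n=0$ give the action of
$\gs$.
\end{theorem}

\begin{proof}
These operators act on $\FGG$ by (\ref{eq_adj}). Two roots which are not
opposite have $(\alpha,\beta)\ge-1$, so all their brackets are given by
(\ref{eq_aa}), (\ref{eq_aX}) and Proposition~\ref{prop_comm}. In
particular the zero modes span a Lie algebra $\mathfrak k$ of dimension
at most $|\overline\Delta|+r=\dim\gs$. The elements
\[
 X_0(\g_i),\qquad\ep(\g_i,-\g_i)^{-1}X_0(-\g_i),\qquad a_0(\g_i)
 \qquad(1\le i\le r)
\]
satisfy the Chevalley--Serre relations, which present $\gs$
\cite[\S18.3]{H}. The resulting map $\gs\to\mathfrak k$ is nonzero and
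$\gs$ is simple, so it is an isomorphism. Thus the zero modes form a
basis of $\gs$, in which $X_0(\alpha)$ is a root vector and
$\kappa(a_0(\alpha),a_0(\beta))=(\alpha,\beta)$. Pairing
$[X_0(\alpha),X_0(-\alpha)]$ with $a_0(\alpha)$ and using invariance, we
get $\kappa(X_0(\alpha),X_0(-\alpha))=\ep(\alpha,-\alpha)$. The other
pairings vanish because the weights do not add up to zero. For $u$ in
this basis, let $u(n)$ be the same operator with index $n$ in place of
$0$. Our brackets are then exactly (\ref{eq_aff}) with $C=1$.

The vector $1\otimes e^0$ is annihilated by all $u(n)$ with $n\ge0$,
because
\begin{equation}\label{eq_vac}
 X(\alpha,z)(1\otimes e^\beta)=\ep(\alpha,\beta)z^{(\alpha,\beta)}
 \sum_{n\ge0}z^n\eta_n(\alpha)\otimes e^{\alpha+\beta}.
\end{equation}

It remains to prove irreducibility. The regular character
$\delta=\g_0+\sum_{i\ge1}\g_i(1)\g_i$ satisfies $\xi*\delta=0$. So
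$\sigma_n(\delta)$ lies in the radical, and $a_{\pm n}(\delta)=0$ on
$\RGG$. Taking coefficients in (\ref{eq_exp}), we see that for every
$f\in\RG$ both $f$ and $f^\perp$ act on $\RGG$ as polynomials in the
$a_n(\g_i)$ with $i\ge1$. They therefore preserve any submodule $M$.

Suppose $M\ne0$. The $a_0(\g_i)$ separate the spaces
$\RGG\otimes e^\beta$, so $M$ contains some $g\otimes e^\beta\ne0$. The
form on $\RGG$ is nondegenerate, so the top homogeneous component of $g$
pairs to $1$ with some $f$ of the same degree. Then $f^\perp g=1$, and
$1\otimes e^\beta\in M$. The lowest term of (\ref{eq_vac}) lets us change
$\beta$ by any root, so $M$ contains $1\otimes\C[\overline Q]$.
Multiplying by $\RG$ gives $M=\FGG$.
\end{proof}

\section{Irreducible characters of $\G_n$}\label{sect_char}

\subsection{The characters $\chi^\la$}
In this subsection and the next, $\G$ is any finite group and $\xi=\g_0$.
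Let $\la=(\la^0,\dots,\la^r)$ be a tuple of partitions of total size $n$,
where $\la^i$ has at most $l_i$ parts. Put $\eta_m=0$ for $m<0$, and
define
\[
 \chi^\la=\prod_{i=0}^r
 \det\bigl(\eta_{\la^i_j-j+k}(\g_i)\bigr)_{1\le j,k\le l_i}.
\]
This is a virtual character of $\G_n$, independent of the $l_i$. It is
the product of Schur functions used in \cite{M, FJW}, written in
Jacobi--Trudi form. Take variables $z_{ij}$, $1\le j\le l_i$, put
$V(z)=\prod_i\prod_{j<k}(z_{ij}-z_{ik})$, and let
\[
 G(z)=V(z)\,\Phi\Bigl(\sum_{i,j}\g_i[z_{ij}]\Bigr)
     =V(z)\prod_{i,j}\sum_{m\ge0}\eta_m(\g_i)z_{ij}^m .
\]
Since $V(z)$ is a product of Vandermonde determinants, $\chi^\la$ is the
coefficient in $G(z)$ of
$z^{\{\la\}}=\prod_{i,j}z_{ij}^{\la^i_j+l_i-j}$. The next result is due
to Frobenius and Specht.

\begin{proposition}\label{prop_irr}
The $\chi^\la$ of size $n$ are the distinct irreducible characters of
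$\G_n$.
\end{proposition}

\begin{proof}
Take all $l_i=n$. By Lemma~\ref{lem_key} and Cauchy's determinant,
\[
 \langle G(z),G(w)\rangle
 =\frac{V(z)V(w)}{\prod_{i,j,k}(1-z_{ij}w_{ik})}
 =\prod_i\det\Bigl(\frac1{1-z_{ij}w_{ik}}\Bigr)_{j,k}.
\]
The coefficient of $z^{\{\la\}}w^{\{\nu\}}$ gives
$\langle\chi^\la,\chi^\nu\rangle=\delta_{\la\nu}$. There are as many
$\la$ as types, so it remains to see that $\chi^\la(1)\ge0$. This number
is the coefficient of $z^{\{\la\}}$ in
$V(z)\bigl(\sum_{i,j}\g_i(1)z_{ij}\bigr)^m$ for $m=n$. These polynomials
are alternating in each set $z_{i1},z_{i2},\dots$, and by induction on
$m$ their coefficients at strictly decreasing exponents are nonnegative.
Indeed, lowering one such exponent by $1$ either keeps the exponents
strictly decreasing or creates a repetition, where the coefficient is
zero.
\end{proof}

\subsection{Character tables and vertex operators}
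Use the cocycle (\ref{eq_cocycle}), and extend the form to $\FG$ by
making the $e^\alpha$ orthonormal. Let $l_i$ now be the length of
$\la^i$, and put $\omega=\sum_il_i\g_i$. For $\alpha\in Q$ and a type
$\mu$ define
\begin{gather*}
 s_{\la,\alpha}=\prod_{i=0}^r\prod_{j=1}^{l_i}
 X_{-\la^i_j-l_i+j-(\g_i,\alpha)-1/2}(\g_i)\;(1\otimes e^\alpha),\\
 a'_{-\mu}=\prod_{(k,c)\in\mu}a_{-k}(\phi_c)\;(1\otimes e^0),
 \qquad\phi_c=\sum_i\g_i(c^{-1})\g_i ,
\end{gather*}
with indices increasing from left to right.

\begin{theorem}\label{th_table}
We have
$s_{\la,\alpha}=\ep(\omega,\alpha)\,\chi^\la\otimes e^{\alpha+\omega}$,
and these vectors form an orthonormal basis of $\FG$. If $x\in\G_n$ has
type $\mu$ and $\la$ has size $n$, then
\[
 \langle s_{\la,-\omega},a'_{-\mu}\rangle
 =\ep(\omega,-\omega)\,\chi^\la(x^{-1}).
\]
\end{theorem}

\begin{proof}
By (\ref{eq_ope}) and (\ref{eq_cocycle}),
\[
 \prod_{i,j}X(\g_i,z_{ij})\,(1\otimes e^\alpha)
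 =\ep(\omega,\alpha)\prod_{i,j}z_{ij}^{(\g_i,\alpha)}\;
  G(z)\otimes e^{\alpha+\omega}.
\]
Comparing coefficients gives the first formula, and
Proposition~\ref{prop_irr} gives the basis. Next, (\ref{eq_lin}) applied
to $1$ shows that
$a_k(\phi_c)\Phi(t)=(\phi_c,t_k)\Phi(t)=t_k(c^{-1})\Phi(t)$. By
(\ref{eq_adj}), the identity
$\langle f\otimes e^0,a'_{-\mu}\rangle=f(x^{-1})$ thus holds for
$f=\Phi_n(t)$, and hence for all $f\in R(\G_n)$.
\end{proof}

\begin{remark}
The sign and the inverse do not appear in the statement in
\cite[Sect.~8]{FJW}. With a bilinear form and the cocycle
(\ref{eq_cocycle}) both are needed. For $n=1$ the matrix coefficient is
$\g_i(c^{-1})$, and for $\omega=\g_0+\g_1$ the sign is $-1$.
\end{remark}

\subsection{A basis of the basic representation}
We return to the setting of Theorem~\ref{th_basic}.

\begin{corollary}
The vectors $\chi^\la\otimes e^\beta$ with $\la^0=\emptyset$ and
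$\beta\in\overline Q$ form a basis of $\FGG$.
\end{corollary}

\begin{proof}
The radical in degree $n$ consists of the $f$ with $\eta_n(\xi)*f=0$, and
$\xi=2\g_0-\pi$ vanishes exactly at the identity. So the degree $n$ part
of $\RGG$ is the space of functions on the types of size $n$ with no
trivial cycle product. These types are as numerous as the $\la$ of size
$n$ with $\la^0=\emptyset$, and it suffices to prove that such $\chi^\la$
span.

The $\Phi_n(t)$ with $t_k\in R(\G)$ span $R(\G_n)$. Their images in
$\RGG$ do not depend on the values $t_k(1)$, which we choose so that
$\langle\g_0,t_k\rangle=0$ for all $k$. Lemma~\ref{lem_key}, applied to
the standard form, then gives $\eta_m(\g_0)^\perp\Phi_n(t)=0$ for $m>0$.
Every $\chi^\la$ with $\la^0\ne\emptyset$ lies in the ideal generated by
these $\eta_m(\g_0)$, so it is orthogonal to $\Phi_n(t)$ for the standard
form. By Proposition~\ref{prop_irr}, $\Phi_n(t)$ is a combination of the
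remaining $\chi^\la$.
\end{proof}

\begin{thebibliography}{MRY}

\bibitem[B]{B} V. Bargmann,
{\em On a Hilbert space of analytic functions and an associated integral
transform, Part I}, Comm. Pure Appl. Math. {\bf 14} (1961), 187--214.

\bibitem[CL1]{CL1} S. Cautis and A. Licata,
{\em Heisenberg categorification and Hilbert schemes}, arXiv:1009.5147.

\bibitem[CL2]{CL2} S. Cautis and A. Licata,
{\em Vertex operators and 2-representations of quantum affine algebras},
arXiv:1112.6189.

\bibitem[E]{E} A. Evseev,
{\em Generalised Cartan invariants of symmetric groups}, arXiv:1210.2679.

\bibitem[F]{F} I. B. Frenkel,
{\em Representations of Kac--Moody algebras and dual resonance models},
Lectures in Appl. Math. {\bf 21} (1985), 325--353.

\bibitem[FJW]{FJW} I. B. Frenkel, N. Jing and W. Wang,
{\em Vertex representations via finite groups and the McKay
correspondence}, Internat. Math. Res. Notices (2000), no.~4, 195--222;
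arXiv:math/9907166.

\bibitem[FK]{FK} I. B. Frenkel and V. G. Kac,
{\em Basic representations of affine Lie algebras and dual resonance
models}, Invent. Math. {\bf 62} (1980), 23--66.

\bibitem[H]{H} J. E. Humphreys,
{\em Introduction to Lie algebras and representation theory},
Springer, 1972.

\bibitem[J1]{J1} N. Jing,
{\em Vertex operators, symmetric functions, and the spin group
$\Gamma_n$}, J. Algebra {\bf 138} (1991), 340--398.

\bibitem[J2]{J2} N. Jing,
{\em Quantum Kac--Moody algebras and vertex representations},
arXiv:math/9802036.

\bibitem[K]{K} A. Krug,
{\em Symmetric quotient stacks and Heisenberg actions}, arXiv:1501.07253.

\bibitem[M]{M} I. G. Macdonald,
{\em Symmetric functions and Hall polynomials}, 2nd ed.,
Clarendon Press, Oxford, 1995.

\bibitem[Mc]{Mc} J. McKay,
{\em Graphs, singularities, and finite groups},
Proc. Sympos. Pure Math. {\bf 37} (1980), 183--186.

\bibitem[MRY]{MRY} R. V. Moody, S. Eswara Rao and T. Yokonuma,
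{\em Toroidal Lie algebras and vertex representations},
Geom. Dedicata {\bf 35} (1990), 283--307.

\bibitem[S]{S} G. Segal,
{\em Unitary representations of some infinite dimensional groups},
Comm. Math. Phys. {\bf 80} (1981), 301--342.

\bibitem[W]{W} W. Wang,
{\em Equivariant K-theory, wreath products, and Heisenberg algebra},
Duke Math. J. {\bf 103} (2000), 1--23; arXiv:math/9907151.

\end{thebibliography}

\end{document}
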